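\documentclass[a4paper,10pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ph}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Regular graphs and stable curves of maximal complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $k$-regular multigraphs on $n$ vertices with the largest number of
spanning trees. For all $n$ and all $k\geq 3$ we prove that their edge
multiplicities differ by at most one, and that they are $k$-edge-connected.
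The first statement is the John--Mitchell conjecture for D-optimality among
equireplicate designs of block size two. The second contains the conjecture of
Busonero, Melo and Stoppino that stable curves of maximal complexity have
$3$-connected dual graphs. We also show that these graphs have logarithmic girth.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Let $G$ be a connected $k$-regular graph on $n$ vertices, possibly with loops and
multiple edges, and let $\tau(G)$ be its {\it complexity}, that is, the number of its
spanning trees. We call $G$ {\it optimal} if no $k$-regular graph on $n$ vertices has
larger complexity.

Optimal graphs arise in statistics. A $k$-regular graph is a design for $n$ treatments
in blocks of size two, with each treatment replicated $k$ times, and the D-optimal
designs are those maximizing $\tau$; see \cite{BC}. In 1977 J.~A.~John and
T.~J.~Mitchell \cite{JM} conjectured that optimal designs are {\it regular graph
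designs} whenever these exist. In our setting this predicts that an optimal graph has
no loops, and that its edges are spread over the pairs of vertices as evenly as
possible. The prediction is known to hold when $k$ is sufficiently large with respect
to $n$, by \cite{CMW}.

They also arise in algebraic geometry. If $X$ is a stable curve, the complexity of
its dual graph is the number of components of the special fiber of the N\'eron model of
the Jacobian, for any regular smoothing of $X$ (\cite{raynaud}, \cite[9.6]{BLR}).
S.~Busonero, M.~Melo and L.~Stoppino \cite{BMS} showed that, in a given genus, this
number is largest for curves whose dual graph is an optimal $3$-regular graph. They
conjectured that such a graph is $3$-connected and has the largest possible girth.
Earlier, D.~Jakobson and I.~Rivin \cite[Sec.~3]{JR} had argued heuristically for high
connectivity and large girth. They pointed out the difficulty of finding, in a graph
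that is only $2$-connected, a switch of two edges that increases the complexity.

The exponential growth rate of the largest complexity was found by B.~D.~McKay
\cite{mckay}, whose estimates imply that optimal graphs have few short cycles. A single
short cycle, or a single double edge, changes such estimates only by a bounded factor,
so they do not decide the questions above. For graphs assumed to be simple rather
than regular, it was recently proved in \cite{AR} that those of largest complexity,
with given numbers of vertices and edges, have degrees differing by at most one.

Our main result is Theorem~\ref{main}. It states that, for every $n$ and every
$k\geq 3$, an optimal graph is a regular graph design and is $k$-edge-connected, and
that for $n>k$ its girth exceeds
$$
\log_{k-1}n-\log_{k-1}\bigl(3\lceil\log_{k-1}n\rceil\bigr).
$$
This settles the above case of the John--Mitchell conjecture, and the connectivity
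conjecture of \cite{BMS}. We do not prove the girth conjecture of \cite{BMS} in its
exact form: our bound is within a factor $2+o(1)$ of the largest possible girth.
The precise scope is discussed in Remark~\ref{scope}.

The proofs use only that no switch of two edges increases $\tau$. As in \cite{AR}, we
measure the effect of a local change by means of effective resistances. The new step is
to switch at a pair of vertices of extremal resistance. This shows that all resistances
in an optimal graph are smaller than their supremum in the infinite $k$-regular tree
with wired boundary (Proposition~\ref{res}). Consequences for expansion are given in
subsection~\ref{exp}.

\begin{nota}{\it Notations and conventions.}
\label{not}
\begin{enumerate}
\item
Graphs are finite and may have loops and multiple edges; a loop contributes $2$ to the
degree. A graph with neither is {\it simple}. We write $V$ for the vertex set,
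$n=\#V\geq 2$, and $m(x,y)$ for the number of edges joining two distinct vertices $x,y$.
\item
For $S\subset V$ we denote by $G[S]$ the induced subgraph, and by $\partial S$ the set
of edges with exactly one end in $S$. The graph is {\it $k$-edge-connected} if
$\#\partial S\geq k$ whenever $\emptyset\neq S\subsetneq V$. Its {\it girth} is the
length of a shortest cycle.
\item
Throughout, $k\geq 3$, and we set
$$
q:=k-1,\qquad r:=\lceil\log_q n\rceil,\qquad
\gamma:=\frac{q}{q^2-1},\quad\text{so that}\quad 2\gamma=\frac1k+\frac1{k-2}.
$$
\item
We identify each vertex with the corresponding basis vector of $\mathbb R^V$, and let
$\mathbb R^V_0$ be the space of vectors whose coordinates sum to zero. The Laplacian of
$G$ is $L=\sum (x-y)(x-y)^T$, summed over the edges $xy$.
\end{enumerate}
\end{nota}

\begin{nota}{\it Effective resistance.}
Let $G$ be connected. Then $L$ is invertible on $\mathbb R^V_0$. Let $M$ be its inverse
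there, extended by zero on the constants. For $u,v\in\mathbb R^V_0$ we set
$\ip uv:=u^TMv$, and we let $\|\cdot\|$ be the associated norm. The {\it effective
resistance} between two vertices is
$$
R(x,y):=\|x-y\|^2=M_{xx}+M_{yy}-2M_{xy}.
$$
We need the following classical results; see \cite[Ch.~2 and 4]{LP}.

\begin{fact}
\label{elec}
Let $G$ be connected.
\begin{enumerate}
\item
\label{ray}
(Rayleigh) Effective resistances do not increase when edges are added or vertices are
identified.
\item
\label{fos}
(Foster) The sum of $R(x,y)$ over the edges $xy$ equals $n-1$.
\item
\label{nw}
(Nash-Williams) Let $u\in\mathbb R^V_0$, and let $S_1,\dots,S_t\subset V$ satisfy
$\sum_{x\in S_i}u(x)=\pm1$. If the sets $\partial S_i$ are pairwise disjoint, then
$\|u\|^2\geq\sum_i 1/\#\partial S_i$.
\end{enumerate}
\end{fact}
In (\ref{nw}), $\|u\|^2$ is the sum of the squared increments of $Mu$ along the edges.
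The increments across $\partial S_i$ add up to $\pm1$, so the bound follows from the
Cauchy--Schwarz inequality.
\end{nota}

\begin{nota}{\it Switches.}
Let $ab$ and $cd$ be two distinct edges of $G$. The {\it switch} $ab,cd\to ac,bd$
deletes them and adds an edge $ac$ and an edge $bd$. It preserves all degrees.

\begin{defi}
A connected $k$-regular graph is {\it locally optimal} if no switch increases its
complexity.
\end{defi}
In particular, optimal graphs are locally optimal. The next formula is a standard
determinant computation.

\begin{lemma}
\label{switch}
If $G'$ is obtained from the connected graph $G$ by the switch $ab,cd\to ac,bd$, then
$$
\frac{\tau(G')}{\tau(G)}=\bigl(1+\ip{a-d}{b-c}\bigr)^2-R(a,d)R(b,c).
$$
\end{lemma}
\begin{proof}
Put $u=a-d$ and $v=b-c$. The Laplacian of $G'$ is $L+uv^T+vu^T$. By the matrix-tree
theorem, the determinant of the Laplacian on $\mathbb R^V_0$ is $n$ times the
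complexity. The ratio is therefore
$$
\det\begin{pmatrix}1+\ip uv&\|v\|^2\\ \|u\|^2&1+\ip uv\end{pmatrix},
$$
as claimed.
\end{proof}

\begin{lemma}
\label{loops}
A locally optimal graph has no loops.
\end{lemma}
\begin{proof}
Suppose there is a loop at $a$. Any other vertex is joined to $a$ by at most $k-2$
edges, so some edge $cd$ does not meet $a$. Let $G'$ be obtained by the switch
$aa,cd\to ac,ad$; it is connected. If $c=d$, two loops have been replaced by two
ordinary edges, and $\tau$ increases.

Let $c\neq d$. In each spanning tree of $G$ containing the edge $cd$, replace that edge
by the unique new edge which reconnects the tree. Leave the other spanning trees
unchanged. This injects the spanning trees of $G$ into those of $G'$. The image misses
the trees containing both new edges, so again $\tau(G')>\tau(G)$.
\end{proof}
\end{nota}

\section{The structure of optimal graphs}

\begin{nota}{\it The largest resistance.}
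We begin with the estimate underlying all three parts of the main theorem.

\begin{prop}
\label{res}
In a locally optimal graph, $R(x,y)<2\gamma$ for all $x,y\in V$.
\end{prop}
\begin{proof}
Let $R$ be the largest resistance, and suppose that $R\geq2\gamma$. Then $R>2/k$, and
\begin{equation}
\label{quad}
\Bigl(1+R-\frac2k\Bigr)^2-(1+R^2)=2\Bigl(1-\frac2k\Bigr)(R-2\gamma)\geq0.
\end{equation}
Among the pairs with $R(a,d)=R$ choose one whose distance in the graph is smallest.
Set $\ph=M(a-d)$, so that $L\ph=a-d$ and $\ph(a)-\ph(d)=R$. There are no loops, so
subtracting $(L\ph)(d)=-1$ from $(L\ph)(a)=1$ gives
\begin{equation}
\label{diff}
\sum_{x\neq a,d}\bigl(m(a,x)-m(d,x)\bigr)\ph(x)=\bigl(k+m(a,d)\bigr)R-2\geq kR-2>0.
\end{equation}
Let $P$ be the multiset containing each $x\neq a,d$ with multiplicity
$\max\{m(a,x)-m(d,x),0\}$, and define $Q$ likewise with $a$ and $d$ exchanged. By
regularity $P$ and $Q$ have the same size $s\leq k$, and $s>0$ by (\ref{diff}). Again
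by (\ref{diff}), the mean of $\ph(b)-\ph(c)$ over $(b,c)\in P\times Q$ is at least
$(kR-2)/s\geq R-2/k$.

On the other hand, for each $(b,c)\in P\times Q$ the switch $ab,cd\to ac,bd$ is
available, and $\ip{a-d}{b-c}=\ph(b)-\ph(c)$. By Lemma~\ref{switch} and (\ref{quad}),
$$
\bigl(1+\ph(b)-\ph(c)\bigr)^2\leq1+R\cdot R(b,c)\leq1+R^2\leq\Bigl(1+R-\frac2k\Bigr)^2.
$$
Thus $\ph(b)-\ph(c)\leq R-2/k$ for every such pair, and all these inequalities must be
equalities. In particular $s=k$, and $R(b,c)=R$ for all $(b,c)\in P\times Q$.

Since $s=k$, the vertices $a$ and $d$ are not adjacent and have no common neighbor.
So $P$ contains all the neighbors of $a$, and $Q$ all those of $d$. Taking $b$ and $c$
on a shortest path from $a$ to $d$, we get a closer pair with resistance $R$. This
contradicts the choice of $a$ and $d$.
\end{proof}
\end{nota}

\begin{nota}{\it Edge multiplicities.}
Call a pair of distinct vertices $\{b,c\}$ {\it uneven} if $|m(x,b)-m(x,c)|\geq2$ for
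some vertex $x\neq b,c$.

\begin{prop}
\label{even}
A locally optimal graph has no uneven pair.
\end{prop}
\begin{proof}
Suppose otherwise, and choose an uneven pair $\{b,c\}$ for which $R:=R(b,c)$ is largest.
Name its vertices so that $m(a,b)\geq m(a,c)+2$ for some $a\in U:=V\smallsetminus\{b,c\}$.

Let $\ph$ be the solution of $L\ph=b-c$ normalized by $\min_U\ph=0$. Put
$$
y=\ph(b),\quad z=-\ph(c),\quad w=m(b,c),\quad
\sigma_b=\sum_{x\in U}m(b,x)\ph(x),\quad \sigma_c=\sum_{x\in U}m(c,x)\ph(x).
$$
Then $y+z=R$, $w\leq k-2$ and $\sigma_b,\sigma_c\geq0$. The equation $L\ph=b-c$ at $b$
and at $c$ reads
$$
ky+wz=1+\sigma_b,\qquad kz+wy=1-\sigma_c.
$$
Hence $(k-w)(y-z)=\sigma_b+\sigma_c\geq0$, so $y\geq R/2>0$. The second equation then
gives $z\leq1/k$. Therefore
\begin{equation}
\label{y}
y\geq\max\Bigl\{\frac R2,\ R-\frac1k\Bigr\}.
\end{equation}
At a vertex $x\in U$ the equation is
\begin{equation}
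\label{harm}
k\ph(x)=\bigl(m(x,b)-m(x,c)\bigr)y+m(x,c)(y-z)
+\sum_{x'\in U\smallsetminus\{x\}}m(x,x')\ph(x').
\end{equation}
Taking $x=a$ we obtain
\begin{equation}
\label{X}
\xi:=\ph(a)\geq\frac{2y}{k}>0.
\end{equation}
In particular $\sigma_b>0$, and so $y>z$.

We claim that some $d\in U$ satisfies $\ph(d)=0$ and $m(d,c)>m(d,b)$. Let
$Z=\{x\in U:\ph(x)=0\}$, which is not empty. If the claim fails, then for $x\in Z$ the
three terms on the right of (\ref{harm}) are nonnegative, so they all vanish. Thus $x$
is adjacent neither to $b$ nor to $c$, and all its neighbors lie in $Z$. This is
impossible, as $G$ is connected.

Fix such a $d$; by (\ref{X}) we have $d\neq a$. Now
$$
\bigl(m(a,b)-m(d,b)\bigr)+\bigl(m(d,c)-m(a,c)\bigr)\geq3,
$$
so one of the two summands is at least $2$. Hence the pair $\{a,d\}$ is uneven too, and
$R(a,d)\leq R$ by the choice of $\{b,c\}$.

Let $G'$ be obtained by the switch $ab,cd\to ac,bd$. As
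$\ip{a-d}{b-c}=\ph(a)-\ph(d)=\xi$, Lemma~\ref{switch} gives
$$
\frac{\tau(G')}{\tau(G)}-1\geq2\xi+\xi^2-R^2.
$$
It remains to see that the right side is positive. If $R\leq2/k$, then (\ref{y}) and
(\ref{X}) give $2\xi\geq2R/k\geq R^2$, which suffices. If $R>2/k$, put $t=R-1/k$. By
Proposition~\ref{res} we have $1/k<t<1/(k-2)$, that is, $0<t-1/k<2t/k$. Since
$\xi\geq2t/k$, we conclude that
$$
2\xi+\xi^2-R^2\geq\frac{4t}k+\frac{4t^2}{k^2}-\Bigl(t+\frac1k\Bigr)^2
=\Bigl(\frac{2t}k\Bigr)^2-\Bigl(t-\frac1k\Bigr)^2>0.
$$
In both cases local optimality is contradicted.
\end{proof}
\end{nota}

\begin{nota}{\it Small cuts.}
For $k\geq4$ small cuts are excluded directly by Proposition~\ref{res}. For $k=3$ the
two edges to be switched must be chosen with more care.

\begin{prop}
\label{cuts}
A simple locally optimal graph is $k$-edge-connected.
\end{prop}
\begin{proof}
Let $\emptyset\neq S\subsetneq V$ satisfy $\#\partial S\leq k-1$.

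Assume first that $k\geq4$. Some vertex $x\in S$ meets no edge of $\partial S$. Indeed,
otherwise $s:=\#S\leq k-1$, and simplicity gives $\#\partial S\geq s(k-s+1)\geq k$. In
the same way, some $x'\notin S$ meets no edge of $\partial S$. By
Fact~\ref{elec}(\ref{nw}), applied to $\{x\}$, $S$ and $\{x'\}$,
$$
R(x,x')\geq\frac2k+\frac1{k-1}>\frac2k+\frac2{k(k-2)}=2\gamma.
$$
This contradicts Proposition~\ref{res}.

Now let $k=3$. Choose $Y\subset S$ minimal among the nonempty subsets with
$\#\partial Y\leq2$. Then $F:=G[Y]$ is connected. Moreover $N:=\#Y\geq3$, since one or
two vertices have at least three outgoing edges.

If $p\in Y$ meets $j$ edges of $\partial Y$, minimality gives
$3\leq\#\partial(Y\smallsetminus\{p\})=\#\partial Y+3-2j$. As $\partial Y\neq\emptyset$,
it follows that $\partial Y$ consists of two edges, with distinct ends $p,p'\in Y$.
These ends are not adjacent, for otherwise
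$\#\partial(Y\smallsetminus\{p,p'\})=2$. So $F$ has two nonadjacent vertices of degree
$2$, and its other vertices have degree $3$. It has $3N/2-1$ edges, hence $N\geq4$, and
$3N/2-5>0$ of its edges avoid $p$ and $p'$.

Consider one of the four edges of $F$ at $p$ or $p'$. Identifying all the vertices of
$F$ other than its ends, we get a network of conductance $1+2/3$ between those ends. By
Fact~\ref{elec}(\ref{ray}), the resistance of this edge in $F$ is at least $3/5$. By
Fact~\ref{elec}(\ref{fos}), the resistances in $F$ of the remaining edges add up to at
most
$$
N-1-\frac{12}5<\frac23\Bigl(\frac{3N}2-5\Bigr).
$$
Resistances in $G$ are no larger than in $F$. Hence there is an edge $ab$ with
$a,b\in Y\smallsetminus\{p,p'\}$ and $R(a,b)<2/3$. The four edges of $\partial\{a,b\}$
lie in $G[S]$.

The same argument in $V\smallsetminus S$ gives an edge $cd$ with $R(c,d)<2/3$, such
that the four edges of $\partial\{c,d\}$ lie in $G[V\smallsetminus S]$. Name its ends so
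that $\ip{a-b}{c-d}\leq0$, and put
$$
u=\tfrac12(a+b-c-d),\qquad v=\tfrac12(a-b+c-d).
$$
Then $\|v\|^2\leq\frac14\bigl(R(a,b)+R(c,d)\bigr)<\frac13$. By
Fact~\ref{elec}(\ref{nw}), applied to $\{a,b\}$, $S$ and $\{c,d\}$, we have
$\|u\|^2\geq\frac14+\frac12+\frac14=1$. Since $a-d=u+v$ and $b-c=u-v$,
Lemma~\ref{switch} shows that the switch $ab,cd\to ac,bd$ multiplies $\tau$ by
\begin{multline*}
\bigl(1+\|u\|^2-\|v\|^2\bigr)^2-\bigl(\|u\|^2+\|v\|^2\bigr)^2+4\ip uv^2\\
=\bigl(1+2\|u\|^2\bigr)\bigl(1-2\|v\|^2\bigr)+4\ip uv^2>3\cdot\tfrac13=1.
\end{multline*}
This is a contradiction.
\end{proof}

\begin{remark}
In the case $k=3$ the edges $ac$ and $bd$ are not in $G$. So every connected simple
cubic graph that is not $3$-connected has a switch which increases its complexity and
keeps it simple. This answers the point raised in \cite[Sec.~3]{JR}.
\end{remark}
\end{nota}

\begin{nota}{\it Short cycles.}
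\label{short}
In this subsection $G$ is any connected simple $k$-regular graph, so $r\geq2$. We bound
the diagonal of $M$ from below by truncating the Green function of the $k$-regular
tree. Comparison with the tree through closed walks is also the method of \cite{mckay}.

Let $A_j$ be the matrix counting the non-backtracking walks of length $j$, so that
$A_0=I$ and $A=A_1$ is the adjacency matrix. We have $L=kI-A$ and the usual recurrences
$$
AA_1=A_2+kA_0,\qquad AA_j=A_{j+1}+qA_{j-1}\quad(j\geq2).
$$
For $j\geq1$ the rows of $A_j$ sum to $kq^{j-1}$. Define
$$
c_j:=\gamma(q^{-j}-q^{-r}),\qquad K:=\sum_{j=0}^{r-1}c_jA_j,\qquad
H:=\frac{A_r}{kq^{r-1}}.
$$
The matrices $K$ and $H$ are polynomials in $A$, with nonnegative entries. The rows of
$H$ sum to $1$, and those of $K$ sum to a number
\begin{equation}
\label{kappa}
\kappa\leq\gamma\Bigl(1+(r-1)\frac kq\Bigr)\leq\frac{\gamma(3r-1)}2.
\end{equation}
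We have $k(c_0-c_1)=1$, $\ kc_j=c_{j-1}+qc_{j+1}$ for $1\leq j<r$, $\ c_r=0$ and
$c_{r-1}=1/(kq^{r-1})$. The recurrences therefore give
\begin{equation}
\label{LK}
LK=I-H.
\end{equation}

\begin{lemma}
\label{diag}
For every vertex $a$,
$$
nM_{aa}\geq\gamma(n-3r)+n(HMH)_{aa}\geq\gamma(n-3r).
$$
If $a$ lies on a cycle of length $\ell$, then
$nM_{aa}\geq\gamma(n-3r)+2\gamma(nq^{-\ell}-1)$.
\end{lemma}
\begin{proof}
Let $J$ be the all-ones matrix. Then $ML=I-J/n$, and $M$ commutes with $A$. Multiplying
(\ref{LK}) by $M(I+H)$ we obtain
$$
M=K+KH-\frac{2\kappa}nJ+HMH.
$$
The entries of $KH$ are nonnegative, and $HMH$ is positive semidefinite. As $q^r\geq n$,
we have $nK_{aa}\geq nc_0\geq\gamma(n-1)$. Together with (\ref{kappa}) this proves the
first assertion.

If $\ell\geq r$, then $nq^{-\ell}\leq1$ and the second assertion follows from the first.
If $\ell<r$, the two orientations of the cycle give $(A_\ell)_{aa}\geq2$. So $nK_{aa}$
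contains the further term $2nc_\ell\geq2\gamma(nq^{-\ell}-1)$.
\end{proof}

Since the rows of $M$ sum to zero, for every vertex $a$ we have
\begin{equation}
\label{sum}
\sum_{x\neq a}R(a,x)=nM_{aa}+\tr M.
\end{equation}

\begin{remark}
By Lemma~\ref{diag} and (\ref{sum}), the mean resistance between distinct vertices of
$G$ is at least $2\gamma(n-3r)/(n-1)$. Hence $2\gamma$ is the best constant independent
of $n$ in Proposition~\ref{res}.
\end{remark}
\end{nota}

\begin{nota}{\it The main result.}
We now assemble the preceding statements.

\begin{thm}
\label{main}
Let $k\geq3$, and let $G$ be a $k$-regular graph on $n\geq 2$ vertices which is optimal,
or only locally optimal.
\begin{enumerate}
\item
\label{m1}
$G$ has no loops, and any two distinct vertices are joined by $\lfloor k/(n-1)\rfloor$
or $\lceil k/(n-1)\rceil$ edges. In particular, $G$ is simple if $n>k$.
\item
\label{m2}
$G$ is $k$-edge-connected.
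\item
\label{m3}
If $n>k$, the girth of $G$ is greater than
$\log_{k-1}n-\log_{k-1}\bigl(3\lceil\log_{k-1}n\rceil\bigr)$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{loops} there are no loops. For a fixed vertex $a$, the $n-1$ integers
$m(a,x)$ have sum $k$, and they differ by at most one by Proposition~\ref{even}. This
proves (\ref{m1}).

If $n>k$, part (\ref{m2}) is Proposition~\ref{cuts}. If $n\leq k$, all multiplicities
equal $\lambda$ or $\lambda+1$, with $\lambda\geq1$. Let $S\subset V$ have $s\leq n/2$
elements. The case $s=1$ is clear, so let $s\geq2$ and fix $x\in S$. At most
$(s-1)(\lambda+1)$ of the $k$ edges at $x$ lie inside $S$. The other vertices of $S$
meet at least $(s-1)\lambda(n-s)\geq(s-1)(\lambda+1)$ edges of $\partial S$. Hence
$\#\partial S\geq k$.

For (\ref{m3}), let $a$ lie on a cycle of length $\ell$. By Lemma~\ref{diag},
formula (\ref{sum}) and Proposition~\ref{res},
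$$
2\gamma(n-3r)+2\gamma(nq^{-\ell}-1)\leq nM_{aa}+\tr M<2\gamma(n-1).
$$
Thus $q^\ell>n/(3r)$, which is the stated bound.
\end{proof}

\begin{cor}
\label{simple}
The conclusions of Theorem~\ref{main} hold for every graph of largest complexity among
the simple $k$-regular graphs on $n$ vertices.
\end{cor}
\begin{proof}
Here $n>k$, so the optimal graphs are simple by part (\ref{m1}). The maximum over simple
graphs is therefore the maximum over all $k$-regular graphs.
\end{proof}

By \cite{AR}, a graph of largest complexity among all simple graphs with $n$ vertices
and $kn/2$ edges is $k$-regular. So the corollary applies to these graphs as well.

The {\it complexity} of a stable curve is that of its dual graph. In the next statement,
the rationality of the components and the trivalence are due to \cite{BMS}; we recover
them along the way.

\begin{cor}
\label{curves}
Let $X$ have maximal complexity among the stable curves of genus $g\geq3$ over an
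algebraically closed field. Then its components are smooth and rational, and its dual
graph is simple, cubic and $3$-connected, with girth greater than
$$
\log_2(2g-2)-\log_2\bigl(3\lceil\log_2(2g-2)\rceil\bigr).
$$
\end{cor}
\begin{proof}
Let $\Gamma$ be the dual graph of $X$. Attach to each vertex as many loops as the
geometric genus of its component. This gives a graph $\Gamma'$ with the same complexity,
with first Betti number $g$, and with all degrees at least $3$. Repeatedly split a
vertex of degree at least $4$ into two vertices of degree at least $3$, joined by a new
edge. We end with a cubic graph $G$ on $2g-2$ vertices, from which $\Gamma'$ is
recovered by contracting a forest.

Contracting an edge $e$ that is not a loop lowers the complexity by the number of
spanning trees avoiding $e$. So $\tau(G)\geq\tau(\Gamma)$. Every connected cubic graph
on $2g-2$ vertices is the dual graph of a stable curve of genus $g$. Hence $G$ is
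optimal and $\tau(G)=\tau(\Gamma)$.

By Theorem~\ref{main}, $G$ is simple and $3$-edge-connected. Contracting any of its
edges would strictly lower the complexity, so $\Gamma'=G$. As $G$ has no loops,
$\Gamma=G$ and all components are smooth of genus $0$. Finally, a simple cubic graph is
$3$-connected as soon as it is $3$-edge-connected, and the girth bound is
part (\ref{m3}).
\end{proof}

\begin{remark}
\label{scope}
Part (\ref{m1}) of the theorem says that every design which is D-optimal among the
equireplicate designs of block size two is a regular graph design. (For replication
$k=2$ this is trivial, a connected design being a cycle.) We make no claim about larger
blocks, or about competing designs with unequal replications.

As for part (\ref{m3}), the Moore bound shows that a $k$-regular graph on $n$ vertices
has girth at most $2\log_qn+2$. For fixed $k$, our lower bound is asymptotically half of
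this. It has the same leading term as the existence theorem of Erd\H{o}s and Sachs
\cite{ES}. Whether optimal graphs always have the largest girth remains open.
\end{remark}
\end{nota}

\begin{nota}{\it Expansion of optimal graphs.}
\label{exp}
The term $HMH$ in Lemma~\ref{diag} has not been used so far. It controls the spectral
gap, and so yields stronger connectivity for large $n$.

\begin{prop}
\label{gap}
Let $G$ be locally optimal, with $n>k$.
\begin{enumerate}
\item
\label{g1}
Every nonzero eigenvalue of $L$ is greater than $(k-2)/(6r)$.
\item
\label{g2}
Let $k$ be fixed and $n\to\infty$. If $\#S\leq n/2$ and $G[S]$ contains a cycle, then
$\#\partial S\geq(k-2-o(1))\log_qn$.
\item
\label{g3}
If $n$ is large enough in terms of $k$, then $G$ is $k$-vertex-connected.
\end{enumerate}
\end{prop}
\begin{proof}
Summing (\ref{sum}) over $a$ and using Proposition~\ref{res}, we get
$\tr M<\gamma(n-1)$. Lemma~\ref{diag} then gives $\tr(HMH)<3\gamma r$.

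Take an eigenvector of $L$ with eigenvalue $\mu>0$. The matrix $K$ acts on it by a
scalar $t$ with $|t|\leq\kappa<3\gamma r/2$. By (\ref{LK}), $H$ acts on it by $1-\mu t$.
Hence $(1-\mu t)^2<3\gamma r\mu$. If $\mu\leq1/(6\gamma r)$, the left side is at least
$9/16$ and the right side at most $1/2$. So $\mu>1/(6\gamma r)>(k-2)/(6r)$, proving
(\ref{g1}).

Applying (\ref{g1}) to the indicator function of $S$, we find that
$\#\partial S\geq(k-2)\#S/(12r)$ whenever $\#S\leq n/2$. This proves (\ref{g2}) if
$\#S\geq12r^2$.

Suppose $\#S<12r^2$. Let $\delta$ be the average degree of $G[S]$ and $\ell$ its girth,
so that $\#S\geq\ell\geq(1-o(1))\log_qn$ by Theorem~\ref{main}. By \cite{AHL}, a graph
of average degree $\delta\geq2$ and girth $\ell$ has at least $(\delta-1)^{\ell/2-1}$
vertices. Thus $\delta\leq2+o(1)$, and (\ref{g2}) follows from
$\#\partial S=(k-\delta)\#S$.

Finally, suppose that deleting a set $T$ of fewer than $k$ vertices disconnects $G$. Let
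$S$ be the vertex set of a smallest remaining component. Then $\#\partial S<k^2$, so for
large $n$ the graph $G[S]$ is a tree, by (\ref{g2}). Hence
$\#\partial S=(k-2)\#S+2\geq k$, and $\#S<k^2$. Two edges of $\partial S$ must end at
the same vertex of $T$, which gives a cycle of length at most $k^2$. For large $n$ this
contradicts Theorem~\ref{main}(\ref{m3}).
\end{proof}

In particular, let $X$ be a stable curve of genus $g$ and maximal complexity. If $X$ is
the union of two connected subcurves of positive arithmetic genus with no common
component, then these subcurves meet in at least $(1-o(1))\log_2g$ points.
\end{nota}

\end{document}
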